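\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\begin{center}
{\LARGE\bf Exact boundary entropy of interacting bosons\\[4mm] on quantum graphs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the term of order one in the free energy of a repulsive Bose gas on an interval, and on equilateral stars with non-local contact interactions, at every temperature and chemical potential. On the interval this proves the exact $g$-function formula of Dorey, Fioravanti, Rim and Tateo and of Pozsgay, which had been derived by formal methods. The same argument proves the crosscap formula of Caetano and Komatsu for this gas. At low temperatures we obtain the non-integer ground state degeneracy $\mathsf K^{1/4}$ predicted by conformal field theory, where $\mathsf K$ is the Luttinger parameter.
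\end{abstract}

\section{Introduction}

This paper is concerned with the contribution of the vertices of a quantum graph to the free energy of an interacting gas. For a one-dimensional system of length $L$ at inverse temperature $\beta$, one expects the partition function to behave as $g_0g_1e^{L\beta p}$. Here $p$ is the pressure, and each factor $g_i$ depends on one end of the system only. Affleck and Ludwig \cite{AL91} argued that in a critical system $g_i$, with the boundary energy removed, has a universal limit at zero temperature. This ground state degeneracy need not be an integer. Its logarithm, the boundary entropy, has become a standard invariant of impurity problems and of junctions of quantum wires \cite{WA94}.

For the $\delta$-interacting Bose gas of Lieb and Liniger \cite{LL63} the pressure was found by Yang and Yang \cite{YY69}. Their formula was proved by Dorlas, Lewis and Pul\'e \cite{DLP89} with large deviation methods, which determine the partition function up to a factor $e^{o(L)}$. The factors $g_i$ in Bethe ansatz systems have had a more difficult history. LeClair, Mussardo, Saleur and Skorik \cite{LMSS95} evaluated the Yang-Yang functional at its saddle point. Woynarovich \cite{Woy04} observed that fluctuations contribute at the same order. Neither result agreed with the series that Dorey, Fioravanti, Rim and Tateo \cite{DFRT04} extracted from a cluster expansion. Pozsgay \cite{Poz10} reconciled the approaches by correcting the measure in the functional integral, and arrived at a ratio of Fredholm determinants; see also \cite{Woy11,KSV19}. Caetano and Komatsu \cite{CK22} later found a similar expression for crosscaps, and spin chains have been treated with the quantum transfer matrix \cite{KP12,XXZ26}. The derivations for gases rest on formal functional integrals or on rearrangements of series whose convergence is not controlled. To our knowledge the formula has not been proved for any interacting gas.

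On a graph one faces the prior difficulty that $\delta$-interactions are in general incompatible with the Bethe ansatz. Extending a model of Caudrelier and Cramp\'e \cite{CC07}, Bolte and Garforth \cite{BG17} let two particles interact whenever they are equally far from a vertex, even on different edges. On an equilateral star the scattering of the particles is then consistent with any scattering at the vertex. The Bethe amplitudes respect the relations of a Weyl group of signed permutations, and the spectrum follows from carrying one particle round the graph. On a single edge this gives the equations of Gaudin \cite{Gau71}.

We use this construction for arbitrarily many particles, with the aim of proving the $g$-function formula. The quantisation condition is encoded in a single odd function, which records the phase gained in a round trip. We show that the Gibbs weight of every Bethe state is, up to an explicit factor, its probability in a free Fermi gas whose levels are set by that same function. The sum of these self-consistent probabilities can be analysed rigorously, and it converges to the predicted ratio of determinants. Our results are confined to repulsive interactions and vertices, and we do not obtain a rate of convergence.

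In Section \ref{sec:model} we define the models and describe their spectra. Section \ref{sec:sums} contains the asymptotic evaluation of sums over Bethe states. In Section \ref{sec:g} we deduce the boundary entropy of intervals and graphs, and recover the formulae from the physics literature. In Section \ref{sec:low} we pass to low temperatures.

\section{Many-particle quantum graphs with $\tilde\delta$-type interactions}\label{sec:model}

In this section we set up the $N$-boson version of the model in \cite{BG17} and reduce its spectral problem to that of a single edge.

\subsection{Self-adjoint realisation}

Let $\Gamma$ consist of two vertices $v_0,v_1$ joined by $d$ edges, each identified with $[0,L]$. A one-particle wave function takes values in $\mathbb C^d$. At $v_i$ we choose an orthonormal basis $(e^{(i)}_a)_{a=1}^d$ and parameters $h^{(i)}_a\in[0,\infty]$. We require the inward derivative of the component along $e^{(i)}_a$ to be $h_a^{(i)}$ times its value. Every self-adjoint vertex condition with a non-negative boundary form is of this type \cite{Kuc04}. Kirchhoff conditions have parameters $(0,\infty,\dots,\infty)$. Choosing $h^{(1)}_a=\infty$ for all $a$ gives an equilateral star.

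A state of $N$ bosons is a function $\Psi$ on $\{0<x_1<\dots<x_N<L\}$ with values in $(\mathbb C^d)^{\otimes N}$. The $j$-th tensor factor records the edge of the particle at $x_j$. For a coupling $\alpha>0$, let $H_N$ be the self-adjoint operator of the closed form
\begin{align}\label{eq:form}
\int|\nabla\Psi|^2+\alpha\sum_{j=1}^{N-1}\int_{x_j=x_{j+1}}|\Psi|^2+\sum_a h^{(0)}_a\int_{x_1=0}|\Pi^{(0)}_a\Psi|^2+\sum_a h^{(1)}_a\int_{x_N=L}|\Pi^{(1)}_a\Psi|^2
\end{align}
on $H^1$. Here $\Pi_a^{(0)}$ and $\Pi_a^{(1)}$ project the first and the last factor onto $e_a^{(0)}$ and $e_a^{(1)}$, respectively. Boundary integrals refer to Lebesgue measure in the $N-1$ free coordinates, and an infinite parameter means that the corresponding boundary value vanishes.

The second term imposes $(\partial_{j+1}-\partial_j)\Psi=\alpha\Psi$ at $x_j=x_{j+1}$, whichever edges the particles occupy. For $N=2$ this is the bosonic $\tilde\delta$-interaction of \cite{BG17}. For $d=1$ it is the potential $2\alpha\sum_{i<j}\delta(x_i-x_j)$, and we then write $H_N(h_0,h_1)$. The interaction does not act on the edge labels, and for $N\ge2$ the two vertices act on different tensor factors. Hence
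\begin{align}\label{eq:decomp}
H_N\cong\bigoplus_{a,a'=1}^d H_N(h^{(0)}_a,h^{(1)}_{a'})\otimes\mathbb I_{d^{N-2}},\qquad N\geq2.
\end{align}

\subsection{Spectra}

Suppose first that $0<h_0,h_1<\infty$. We look for eigenfunctions of $H_N(h_0,h_1)$ of the form $\sum_{P}\mathcal A^Pe^{i\sum_jk_{Pj}x_j}$, where $P$ runs over the Weyl group $\mathcal W_N$ of signed permutations. Let $T_j$ exchange the entries $j$ and $j+1$, and let $R_0$ and $R_1$ change the sign of the first and the last entry. With $S_h(k)=(k-ih)/(k+ih)$, the boundary conditions read
\begin{gather*}
\mathcal A^{PT_j}=S_\alpha(k_{Pj}-k_{P(j+1)})\mathcal A^P,\\
\mathcal A^{PR_0}=S_{h_0}(-k_{P1})\mathcal A^P,\qquad
\mathcal A^{PR_1}=e^{2ik_{PN}L}S_{h_1}(k_{PN})\mathcal A^P.
\end{gather*}
The first two are consistent with the relations of $\mathcal W_N$, since the factors are scalars with $S_h(k)S_h(-k)=1$. The third then says that a round trip of any one particle leaves the amplitude unchanged,
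\begin{align*}
e^{2ik_jL}S_{h_0}(k_j)S_{h_1}(k_j)\prod_{l\ne j}S_\alpha(k_j-k_l)S_\alpha(k_j+k_l)=1.
\end{align*}
Let us define
\begin{align*}
\theta_h(k)=2\arctan(k/h),\qquad\theta=\theta_\alpha,\qquad\Theta(k,k')=\theta(k-k')+\theta(k+k').
\end{align*}
Taking logarithms gives
\begin{align}\label{eq:bethe}
2Lk_j+\theta_{h_0}(k_j)+\theta_{h_1}(k_j)+\sum_{l\neq j}\Theta(k_j,k_l)=2\pi n_j.
\end{align}
These are the critical point equations of a coercive function with positive definite Hessian. They therefore have a unique real solution, which is analytic in the couplings. For integers $1\le n_1<\dots<n_N$ it satisfies $0<k_1<\dots<k_N$. Indeed, the left-hand side is odd and increasing in $k_j$, and the difference of equations $j$ and $i$ has the sign of $k_j-k_i$. Different $\boldsymbol n$ involve different exponentials, so they give linearly independent eigenfunctions with energies $E_{\boldsymbol n}=\sum_jk_j^2$.

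Completeness and orthogonality of such functions are studied in \cite{Ems10,vDE17}. We include a version of the continuity argument of Dorlas \cite{Dor93} that covers our parameters. Multiply $\alpha,h_0,h_1$ by $t$. The forms \eqref{eq:form} are then an analytic family of type (B) with compact resolvent. Its eigenvalues, with multiplicity, can be labelled as analytic functions $\lambda_i(t)$ on $\mathbb R$ \cite[Ch.~VII]{Kato}. Outside a countable set of $t>0$, two of the functions $E_{\boldsymbol n},\lambda_i$ agree only if they are identical. Linear independence thus gives an injection $\boldsymbol n\mapsto i$ with $E_{\boldsymbol n}\equiv\lambda_i$.

Let $t\to0$ along a sequence on which all the bounded numbers $k_j$ converge. Let $j_1\le j\le j_2$ be the indices for which the limit has a given value $k$. In equation $j_2$ of \eqref{eq:bethe}, each term with $l>j_2$ tends to zero and each other term of the sum is at most $2\pi$. Hence $Lk\ge\pi(n_{j_2}-j_2)$. If $k>0$, equation $j_1$ gives $Lk\le\pi(n_{j_1}-j_1)$ in the same way, and for $k=0$ this is trivial. As $n_j-j$ is non-decreasing, $k_j\to\pi(n_j-j)/L$. These limits enumerate the Neumann spectrum, with its finite multiplicities, so the injection is onto.

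Finally, we set $\theta_0=\pi$ and $\theta_\infty=0$ and let the parameters tend to $0$ or $\infty$, one at a time. The eigenvalues converge by monotone convergence of forms. The solutions of \eqref{eq:bethe} converge to those of the limiting equations; a momentum can tend to zero only when $n_j=1$ and both ends become Neumann. The bound $Lk_j\ge\pi(n_j-N)$ leaves only finitely many states below a given energy, uniformly in the parameters. We therefore have the following result.

\begin{thm}\label{thm:spec}
For $h_0,h_1\in[0,\infty]$ the eigenvalues of $H_N(h_0,h_1)$, with multiplicity, are the numbers $\sum_jk_j^2$, where $(k_j)$ solves \eqref{eq:bethe} with $1\le n_1<\dots<n_N$.
\end{thm}

\section{Sums over Bethe states}\label{sec:sums}

It is convenient to treat slightly more general quantisation conditions. We fix $\beta>0$, $\mu\in\mathbb R$, $\tau\in[0,1]$ and a smooth odd function $\eta$ with $|\eta'|+|\eta''|\le C/(1+k^2)$. Throughout, $L$ is large, and $C,c$ denote positive constants that do not depend on $L$ or on the state.

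A \emph{configuration} is a sequence $\sigma=(\sigma_n)_{n\ge1}$ of zeros and ones with $N=\sum_n\sigma_n$ finite. Its counting function $\xi_\sigma$ and its levels $k_n$ are defined by
\begin{align}\label{eq:xi}
\xi_\sigma(k)=2Lk+\eta(k)+\sum_n\sigma_n\Theta(k,k_n),\qquad\xi_\sigma(k_n)=2\pi(n-\tau).
\end{align}
Convexity again gives a unique solution for the occupied levels. The function $\xi_\sigma$ is odd, and since $|\theta''|\le\theta'/\alpha$,
\begin{align}\label{eq:xibounds}
L\le\xi_\sigma'\le C(L+N),\qquad|\xi_\sigma''|\le C\xi'_\sigma.
\end{align}
Thus \eqref{eq:xi} defines $k_n\ge0$ for the empty levels too. We wish to evaluate
\begin{align*}
Z_L(\eta,\tau)=\sum_\sigma e^{-\beta(E-\mu N)},\qquad E=\sum_n\sigma_nk_n^2.
\end{align*}

\subsection{The Yang-Yang equation}\label{sec:YY}

On $\mathbb R_+$ we introduce the integral operators with kernels
\begin{align*}
K^\pm(k,k')=\frac{\theta'(k-k')\pm\theta'(k+k')}{2\pi},
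\end{align*}
so that $\partial_1\Theta=2\pi K^+$ and $\partial_2\Theta=-2\pi K^-$. They represent convolution with the Poisson kernel $\theta'/2\pi$ on even and odd functions. Hence $0\le K^\pm\le1$ as operators on $L^2(\mathbb R_+)$. Moreover $|K^-|\le K^+$ pointwise and $\int_0^\infty K^+(k,k')\,dk'=1$. The Yang-Yang equation and the pressure are
\begin{align}\label{eq:YY}
\epsilon=\beta(k^2-\mu)-K^+\Lambda,\qquad\Lambda=\log(1+e^{-\epsilon}),\qquad\beta p=\frac1\pi\int_0^\infty\Lambda\,dk.
\end{align}

We recall why there is a solution \cite{YY69}, in a form that is uniform at low temperatures. Put $\epsilon=\beta(k^2-\mu-V)$ and
\begin{align*}
\lambda_\beta(x)=\beta^{-1}\log(1+e^{-\beta x}),\qquad\lambda_\infty(x)=\max(-x,0).
\end{align*}
We need a fixed point of $V\mapsto K^+\lambda_\beta(k^2-\mu-V)$. This map is monotone and preserves non-increasing functions. It sends a constant $M>|\mu|$ to a function bounded by
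\begin{align*}
M+\frac{\log2}\beta-\frac1{2\pi}\int_{\mathbb R}\theta'(k)\min(M,k^2-\mu)\,dk.
\end{align*}
The integral diverges as $M\to\infty$. Given $\beta_0>0$, the set $0\le V\le M$ is thus invariant for all large $M$ and all $\beta\in[\beta_0,\infty]$. On this set $|\lambda_\beta'|\le\frac12$ wherever $k^2>M+\mu$. The map is therefore a contraction in the supremum norm, with constant at most $\frac12+\theta(\sqrt{M+\mu})/2\pi<1$. It follows that there is exactly one bounded solution $V$, and that it is non-increasing.

In particular $\epsilon$ is smooth, with $|\epsilon'|\le C(1+k)$ and $|\epsilon''|\le C$. The function $\Lambda$ and the Fermi function $f=(1+e^\epsilon)^{-1}$ have Gaussian decay, as do their derivatives, and $\max f<1$. The operators $f^{1/2}K^\pm f^{1/2}$ are positive, of trace class and of norm less than one. We may therefore define
\begin{align}\label{eq:D}
D^\pm=\det\big(1-f^{1/2}K^\pm f^{1/2}\big)>0,\qquad r=(1-K^+f)^{-1}1,
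\end{align}
where $r$ is bounded and $r\geq1$.

\subsection{Self-consistent occupation numbers}

For a function $\xi$ with $\xi(0)=0$ and $\xi'\ge L$, let $k_n(\xi)=\xi^{-1}(2\pi(n-\tau))$. Let $\PP_\xi$ be the law under which the $\sigma_n$ are independent with means $f(k_n(\xi))$. Explicitly,
\begin{align*}
\log\PP_\xi(\sigma)=-\sum_n\big[\sigma_n\epsilon(k_n(\xi))+\Lambda(k_n(\xi))\big].
\end{align*}
From \eqref{eq:xi} and \eqref{eq:YY} we have the exact identity
\begin{align*}
\frac1{2\pi}\int_0^\infty\xi'_\sigma\Lambda\,dk=L\beta p+\frac1{2\pi}\int_0^\infty\eta'\Lambda\,dk+\beta(E-\mu N)-\sum_n\sigma_n\epsilon(k_n).
\end{align*}
We next apply the Euler-Maclaurin formula to $x\mapsto\Lambda(\xi_\sigma^{-1}(2\pi x))$. It gives
\begin{align*}
\sum_n\Lambda(k_n)=\frac1{2\pi}\int_0^\infty\xi_\sigma'\Lambda\,dk+(\tau-\tfrac12)\Lambda(0)+O\Big(\int_0^\infty\big|(\Lambda'/\xi'_\sigma)'\big|\,dk\Big).
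\end{align*}
By \eqref{eq:xibounds} the error is $O(1/L)$. Combining the last three equations yields our starting point.

\begin{lem}\label{lem:key}
Uniformly over all configurations,
\begin{align*}
e^{-\beta(E-\mu N)}=\exp\Big(L\beta p+\frac1{2\pi}\int_0^\infty\eta'\Lambda\,dk+(\tau-\tfrac12)\Lambda(0)+O(1/L)\Big)\,\PP_{\xi_\sigma}(\sigma).
\end{align*}
\end{lem}

It remains to find the limit of
\begin{align*}
\Sigma_L=\sum_\sigma\PP_{\xi_\sigma}(\sigma).
\end{align*}
This sum would equal one if $\xi_\sigma$ did not depend on $\sigma$. We call the contribution of a set of configurations to $\Sigma_L$ its \emph{mass}.

We first discard high energies. Let $z_1<\dots<z_N$ be the occupied levels. Multiply the equation for $z_j$ by $z_j$ and sum over $j$. The $j$-th occupied level has $n-\tau\ge j-1$, and
\begin{align*}
2\sum_j(j-1)z_j=\sum_{l<j}\big[(z_j-z_l)+(z_j+z_l)\big].
\end{align*}
Using $\theta\le\pi$ and $|\eta(k)+\theta(2k)|\le Lk$, we obtain
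\begin{align*}
3LE\ge\sum_{l<j}(z_j+z_l)\big(\pi-\theta(z_j+z_l)\big).
\end{align*}
By \eqref{eq:xibounds} we have $k_n\ge c(n-1)/(L+N)$. If $N\ge L$, then $z_j\ge c$ for $j>N/2$. Since $u(\pi-\theta(u))$ increases with $u>0$, it follows that $E\ge cN^2/L$. In all cases, therefore,
\begin{align}\label{eq:NE}
N\le L+C\sqrt{LE}.
\end{align}
The same bound on $k_n$ shows that the sum of $e^{-\beta E/2}$ at fixed $N$ is at most $(C(L+N))^N/N!\le e^{C(L+N)}$. By \eqref{eq:NE}, for each $C_1$ there is a $C_2$ with $C_1N\le\beta E/4+C_2L$. The states with $E>M_0L$ thus contribute to $Z_L$ at most
\begin{align*}
e^{C_2L-\beta M_0L/4}\sum_Ne^{(\beta\mu-C_1)N+C(L+N)}\le e^{-L},
\end{align*}
once $C_1$ and then $M_0$ are chosen large enough. As $p>0$, Lemma \ref{lem:key} shows that their mass is at most $Ce^{-L}$. We call the remaining configurations \emph{moderate}. They have $E\le M_0L$ and $N\le CL$.

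\subsection{Comparison of counting functions}

Let us call $\xi$ \emph{admissible} if
\begin{align*}
\xi=2Lk+\eta+\int\Theta(\cdot,k')\,\nu(dk')
\end{align*}
for a positive measure $\nu$ on $\mathbb R_+$ of total mass at most $M_1L$. Our reference function $\bar\xi$ has $\nu=(L/\pi)fr\,dk$, so that $\bar\xi'=2Lr+\eta'$. We write $q_n=k_n(\bar\xi)$, and note that
\begin{align}\label{eq:density}
\frac1L\sum_nF(q_n)\to\frac1\pi\int_0^\infty Fr\,dk
\end{align}
for continuous $F$ with Gaussian decay. We fix $M_1>1+\pi^{-1}\int fr\,dk$ so large that all moderate configurations have admissible counting functions.

Differences of counting functions will be measured in the Banach space $\cF$ of functions $U$ on $\mathbb R_+$ with $U(0)=0$ and norm
\begin{align*}
\|U\|_\cF=\|U'\|_{L^1}+\|U'\|_{L^\infty}.
\end{align*}
This norm dominates $\sup|U|$. For admissible $\xi$ let $\kappa_\xi=\xi^{-1}\circ\bar\xi$, so that $k_n(\xi)=\kappa_\xi(q_n)$. Since $L\le\xi'\le CL$ and $|\xi-\bar\xi|\le CL$, we have $c\le\kappa_\xi'\le C$ and $|\kappa_\xi(q)-q|\le C$.

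Take two admissible functions $\xi,\tilde\xi$, with maps $\kappa,\tilde\kappa$, and put $U=\xi-\tilde\xi$. The relation $\tilde\xi(\tilde\kappa)=\tilde\xi(\kappa)+U(\kappa)$ gives $|\kappa-\tilde\kappa|\le\|U\|_\cF/L$. For bounded $t$ we have $|\tilde\xi''(k+t)|\le CL\omega(k)$, where
\begin{align*}
\omega(k)=\frac1{1+k^2}+\frac1L\int K^+(k,k')\,\tilde\nu(dk')
\end{align*}
is bounded in $L^1\cap L^\infty$. From $\kappa'=\bar\xi'/\xi'(\kappa)$ we then find
\begin{align*}
|\kappa'-\tilde\kappa'|\le CL^{-1}\big(|U'(\kappa)|+\|U\|_\cF\,\omega(\tilde\kappa)\big).
\end{align*}
Consequently
\begin{align}\label{eq:kappa}
\|\kappa-\tilde\kappa\|_\cF\le C\|\xi-\tilde\xi\|_\cF/L.
\end{align}

Fluctuations of the occupation numbers will be measured in the dual $\cT^*$ of the real Hilbert space $\cT$ with norm
\begin{align*}
\|\phi\|^2_\cT=\phi(0)^2+\int_0^\infty\frac{\phi'(q)^2}{(1+q)^2}\,dq.
\end{align*}
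An element $X\in\cT^*$ acts as $\langle X,\phi\rangle=x_0\phi(0)+\int\phi'x\,dq$, and has norm $\|X\|^2=x_0^2+\int(1+q)^2x^2\,dq$. In particular $\|\delta_q\|\le(1+q)^{3/2}$. We define
\begin{align*}
X_\sigma(\xi)=\sum_n\big(\sigma_n-f(k_n(\xi))\big)\delta_{q_n}.
\end{align*}
The $q_n$ are at least $c/L$ apart, and $f$ and $|f'|$ are bounded by $Ce^{-cq_n^2}$ within a bounded distance of $q_n$. Hence \eqref{eq:kappa} implies
\begin{align}\label{eq:Xdiff}
\|X_\sigma(\xi)-X_\sigma(\tilde\xi)\|\le C\|\xi-\tilde\xi\|_\cF.
\end{align}

To compare the probabilities, put $\Delta=\epsilon\circ\kappa-\epsilon\circ\tilde\kappa$. Then $\Delta(0)=0$ and $|\Delta'|\le C|\kappa-\tilde\kappa|+C(1+q)|\kappa'-\tilde\kappa'|$. By \eqref{eq:kappa},
\begin{align}\label{eq:Delta}
\|\Delta\|_\cT\le C\|\xi-\tilde\xi\|_\cF/L.
\end{align}
Writing $\lambda(x)=\log(1+e^{-x})$, $\tilde\epsilon_n=\epsilon(k_n(\tilde\xi))$ and $\Delta_n=\Delta(q_n)$, we have
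\begin{align}\label{eq:ratio}
\log\frac{\PP_\xi(\sigma)}{\PP_{\tilde\xi}(\sigma)}=-\langle X_\sigma(\tilde\xi),\Delta\rangle-\sum_n\big[\lambda(\tilde\epsilon_n+\Delta_n)-\lambda(\tilde\epsilon_n)-\lambda'(\tilde\epsilon_n)\Delta_n\big].
\end{align}
Each bracket is non-negative by convexity, so
\begin{align}\label{eq:ratiobound}
\PP_\xi(\sigma)\le\PP_{\tilde\xi}(\sigma)\exp\big(C\|X_\sigma(\tilde\xi)\|\,\|\xi-\tilde\xi\|_\cF/L\big).
\end{align}

We shall also use Bernstein's inequality in Hilbert space \cite[Theorem 3.3]{Pin94}. It states that independent centred vectors $\zeta_n$ with $\sum_n\mathbb E\|\zeta_n\|^j\le j!B^2/2$ for all $j\ge2$ satisfy
\begin{align*}
\PP\Big(\Big\|\sum_n\zeta_n\Big\|\ge t\Big)\le2\exp\Big(-\frac{t^2}{2B^2+2t}\Big).
\end{align*}
For the summands of $X_\sigma(\xi)$ under $\PP_\xi$, the hypothesis holds with $B^2=CL$, because $\sum_nf(k_n(\xi))e^{\|\delta_{q_n}\|}\le CL$. Thus
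\begin{align}\label{eq:bern}
\PP_\xi\big(\|X_\sigma(\xi)\|\ge t\big)\le2e^{-ct^2/(L+t)}.
\end{align}

\subsection{Large fluctuations}

The essential point of this step is that the average of \eqref{eq:xi} is an affine equation for $\xi$. For admissible $\xi$ and $X\in\cT^*$, define
\begin{align}\label{eq:ThetaX}
\Theta_\xi X=x_0\Theta(\cdot,0)+\int_0^\infty\partial_2\Theta(\cdot,\kappa_\xi(q))\,\kappa_\xi'(q)\,x(q)\,dq.
\end{align}
Its value at $k$ is $\langle X,\Theta(k,\kappa_\xi(\cdot))\rangle$. The maps $k'\mapsto\Theta(\cdot,k')$ and $k'\mapsto\partial_2\Theta(\cdot,k')$ are bounded and continuous with values in $\cF$. Therefore $\|\Theta_\xi X\|_\cF\le C\|X\|$.

Moreover, the set of all $\Theta_\xi X$ with $\|X\|\le1$, for all $L$ and all admissible $\xi$, is totally bounded in $\cF$. To see this, note that $\int|x|\le1$ and $\int_M^\infty|x|\le M^{-1/2}$. The part $q>M$ of the integral in \eqref{eq:ThetaX} is thus $O(M^{-1/2})$. The part $q\le M$ lies in a fixed multiple of the closed absolutely convex hull of a compact set, and such a hull is compact.

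For a Banach space valued function $F$ with Gaussian decay we have the Riemann sum estimate
\begin{align}\label{eq:riemann}
\Big\|\sum_nF(k_n(\xi))-\frac1{2\pi}\int_0^\infty F\xi'\,dk\Big\|\le C\int_0^\infty\|F'\|\,dk.
\end{align}
We apply it to $F(k')=f(k')\Theta(\cdot,k')$. With $Y_\sigma=X_\sigma(\xi_\sigma)$ and
\begin{align*}
JU=\frac1{2\pi}\int_0^\infty\Theta(\cdot,k')f(k')U'(k')\,dk',
\end{align*}
equation \eqref{eq:xi} for a moderate configuration becomes
\begin{align*}
\xi_\sigma=2Lk+\eta+J\xi_\sigma+\Theta_{\xi_\sigma}Y_\sigma+O(1),
\end{align*}
with the error measured in $\cF$. By definition, $\bar\xi=2Lk+\eta+J\bar\xi-J\eta$. Since $(JU)'=K^+fU'$, the norm of $J$ on $\cF$ is at most $\max f<1$. Hence
\begin{align}\label{eq:linear}
\xi_\sigma-\bar\xi=(1-J)^{-1}\Theta_{\xi_\sigma}Y_\sigma+O(1).
\end{align}

For moderate $\sigma$ we have $\|Y_\sigma\|\le C(L+N+E)\le CL$. Let $\sqrt L\le t\le CL$, and consider the moderate configurations with $t<\|Y_\sigma\|\le2t$. Fix a small $\delta>0$. By \eqref{eq:linear} and total boundedness, they can be split into classes within which the counting functions differ by at most $\delta t$ in $\cF$. For large $L$ the number of classes is bounded in terms of $\delta$ alone.

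In one class, choose one of the counting functions and call it $\tilde\xi$. If $\delta$ is small, \eqref{eq:Xdiff} shows that every member satisfies $t/2\le\|X_\sigma(\tilde\xi)\|\le3t$. By \eqref{eq:ratiobound} and \eqref{eq:bern}, the mass of the class is at most
\begin{align*}
e^{C\delta t^2/L}\,\PP_{\tilde\xi}\big(\|X_\sigma(\tilde\xi)\|\ge t/2\big)\le2e^{(C\delta-c)t^2/L}.
\end{align*}
Here $C$ and $c$ do not depend on $\delta$, so we may fix $\delta$ with $C\delta<c/2$. Summing over classes and over $t=2^j\rho\sqrt L$ shows, for $\rho\ge1$, that the moderate configurations with $\|Y_\sigma\|>\rho\sqrt L$ have mass at most $Ce^{-c\rho^2}$. The other moderate configurations satisfy $\|X_\sigma(\bar\xi)\|\le C\rho\sqrt L$, by \eqref{eq:linear} and \eqref{eq:Xdiff}. Putting
\begin{align*}
X_L=L^{-1/2}X_\sigma(\bar\xi),
\end{align*}
we have proved the following.

\begin{lem}\label{lem:tail}
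There are constants $C,c,\rho_0$ such that, for all large $L$ and all $\rho\ge\rho_0$, the configurations with $\|X_L\|>\rho$ have mass at most $Ce^{-c\rho^2}+Ce^{-L}$.
\end{lem}

\subsection{Gaussian fluctuations}

We now consider configurations with $\|X_L\|\le\rho$, and allow constants to depend on $\rho$. This part of the argument follows the pattern of Laplace approximations for sums of independent vectors \cite{Bol86}. We abbreviate $\Theta_{\bar\xi}X$ to $\Theta X$; this map does not depend on $L$.

Since $N=\sum_nf(q_n)+\sqrt L\langle X_L,1\rangle$, the function $\xi_\sigma$ is admissible for large $L$. By \eqref{eq:riemann} we have, with errors in $\cF$,
\begin{align}\label{eq:barxi}
\bar\xi=2Lk+\eta+\sum_n\sigma_n\Theta(\cdot,q_n)-\sqrt L\,\Theta X_L+O(1).
\end{align}
Therefore $U=\xi_\sigma-\bar\xi$ satisfies
\begin{align}\label{eq:U}
U=\sqrt L\,\Theta X_L+\sum_n\sigma_n\big[\Theta(\cdot,k_n)-\Theta(\cdot,q_n)\big]+O(1).
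\end{align}
Let $j$ be an occupied level that maximises $|k_j-q_j|$. The equation $\xi_\sigma(k_j)=\bar\xi(q_j)$ and \eqref{eq:barxi} give
\begin{align*}
2L(k_j-q_j)+\sum_n\sigma_n\big[\Theta(k_j,k_n)-\Theta(q_j,q_n)\big]=O(\sqrt L).
\end{align*}
Because $\theta$ is increasing, each term of the sum vanishes or has the sign of $k_j-q_j$. All occupied levels thus satisfy $|k_n-q_n|\le CL^{-1/2}$, and \eqref{eq:U} yields $\|U\|_\cF\le C\sqrt L$. By \eqref{eq:ratiobound},
\begin{align}\label{eq:Wbound}
W_L:=\log\frac{\PP_{\xi_\sigma}(\sigma)}{\PP_{\bar\xi}(\sigma)}\le C.
\end{align}

By \eqref{eq:kappa} the map $\kappa=\kappa_{\xi_\sigma}$ is within $CL^{-1/2}$ of the identity in $\cF$. Expanding $\bar\xi(\kappa)+U(\kappa)=\bar\xi(q)$ then gives, uniformly in $q$,
\begin{align}\label{eq:shift}
\kappa(q)-q=-U(q)/\bar\xi'(q)+O(1/L).
\end{align}
Replacing $\sigma_n$ by $f(q_n)$ in \eqref{eq:U} changes the sum by $\sqrt L(\Theta_{\xi_\sigma}-\Theta)X_L$, which is $O(1)$ in the supremum norm by \eqref{eq:ThetaX}. After this replacement we insert \eqref{eq:shift}, and use $\partial_2\Theta=-2\pi K^-$ and \eqref{eq:riemann}. The sum becomes $K^-fU+O(1)$. As $K^-f$ has norm less than one on $L^\infty$, we obtain
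\begin{align}\label{eq:u}
L^{-1/2}U=u_{X_L}+O(L^{-1/2}),\qquad u_X:=(1-K^-f)^{-1}\Theta X,
\end{align}
in the supremum norm. The operator $K^-f$ maps $L^\infty$ boundedly into $\cF$, so $X\mapsto u_X$ is bounded from $\cT^*$ to $\cF$. Since $r'\in L^2$, the map
\begin{align*}
X\mapsto\phi_X=\frac{\epsilon'u_X}{2r}
\end{align*}
is bounded from $\cT^*$ to $\cT$.

Suppose that $X_L\to X$ in $\cT^*$ along some sequence of configurations, and let $\Delta=\epsilon\circ\kappa-\epsilon$. By \eqref{eq:shift} and \eqref{eq:u}, $\sqrt L\Delta\to-\phi_X$ locally uniformly. By \eqref{eq:Delta} the convergence also holds weakly in $\cT$. We may therefore pass to the limit in the first term of \eqref{eq:ratio}. In the second term we use Taylor's formula with $\lambda''(\epsilon)=f(1-f)$, the bound $|\Delta(q)|\le C(1+q)L^{-1/2}$, and \eqref{eq:density}. The result is
\begin{align}\label{eq:Q}
W_L\to\mathcal Q(X):=\langle X,\phi_X\rangle-\frac12\int_0^\infty m^2\phi_X^2\,dk,\qquad m^2=\frac{f(1-f)r}\pi.
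\end{align}

Under $\PP_{\bar\xi}$ the vector $X_L$ converges in law to $X=mb$, where $b$ is white noise on $\mathbb R_+$. Indeed, Lyapunov's central limit theorem and \eqref{eq:density} apply to each $\langle X_L,\phi\rangle$. Tightness follows because also $\mathbb E\|X_L\|^2\to\int m^2\|\delta_k\|^2dk=\mathbb E\|X\|^2$. By \eqref{eq:Q} and the extended continuous mapping theorem \cite[Theorem 1.11.1]{vdVW}, the pair $(W_L,\|X_L\|)$ converges in law to $(\mathcal Q(X),\|X\|)$.

The mass of $\{\|X_L\|\le\rho\}$ is the $\PP_{\bar\xi}$-expectation of $e^{W_L}$ on this set. By \eqref{eq:Wbound} it converges to $\mathbb E[e^{\mathcal Q(X)};\|X\|\le\rho]$ for all but countably many $\rho$. Letting $\rho\to\infty$ and using Lemma \ref{lem:tail}, we conclude that
\begin{align}\label{eq:limit}
\Sigma_L\to\mathbb E\,e^{\mathcal Q(X)}.
\end{align}

\subsection{Fredholm determinants}\label{sec:det}

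Let $\cH$ be the Hilbert space of functions with $u(0)=0$ and norm $\|u'\|_{L^2}$. Integration by parts splits the operator $J$ on $\cH$ as
\begin{align}\label{eq:split}
J=J_1+J_2,\qquad J_1u=K^-fu,\qquad J_2u=-\frac1{2\pi}\int_0^\infty\Theta(\cdot,k')f'(k')u(k')\,dk'.
\end{align}
Multiplication by a function with Gaussian decay is a Hilbert-Schmidt operator from $\cH$ to $L^2$, since $u(k)=\int_0^ku'$. The integral operators with kernels $K^-(k,k')$ and $\Theta(k,k')$, multiplied by such a function of $k'$, are Hilbert-Schmidt from $L^2$ to $\cH$. Thus $J_1$ and $J_2$ are of trace class.

We use the standard properties of Fredholm determinants \cite{Sim05}, in particular that exchanging two factors preserves the non-zero eigenvalues of a product. This gives $\det(1-J_1)=D^-$. The unitary map $u\mapsto u'$ turns $J$ into $K^+f$, so $\det(1-J)=D^+$.

Now define Hilbert-Schmidt operators $A_1:\cH\to L^2$ and $A_2:L^2\to\cH$ by
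\begin{align*}
A_1u=\frac{m\epsilon'u}{2r},\qquad A_2b=(1-J_1)^{-1}\int_0^\infty\Theta(\cdot,k')m(k')b(k')\,dk',
\end{align*}
and put $A=A_1A_2$. Since $m^2\epsilon'/2r=-f'/2\pi$, we have $A_2A_1=(1-J_1)^{-1}J_2$. Therefore
\begin{align}\label{eq:detA}
\det(1-A)=\frac{\det(1-J)}{\det(1-J_1)}=\frac{D^+}{D^-}.
\end{align}

For $b\in L^2$ we have $m\phi_{mb}=Ab$, and hence
\begin{align*}
2\mathcal Q(mb)=\langle b,Gb\rangle,\qquad G=1-(1-A)^*(1-A).
\end{align*}
The operator $G$ is of trace class, and its eigenvalues satisfy $t_i<1$ by \eqref{eq:detA}. Expand white noise in an orthonormal eigenbasis $(e_i)$ of $G$. The series $X=\sum_ib_i\,me_i$, with independent standard normal $b_i$, converges almost surely in $\cT^*$. Since $\mathcal Q$ is continuous there, $\mathcal Q(X)=\frac12\sum_it_ib_i^2$. It follows that
\begin{align*}
\mathbb E\,e^{\mathcal Q(X)}=\prod_i(1-t_i)^{-1/2}=|\det(1-A)|^{-1}=\frac{D^-}{D^+}.
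\end{align*}
Together with Lemma \ref{lem:key} and \eqref{eq:limit}, this proves the central result of the paper.

\begin{thm}\label{thm:sum}
For all $\alpha,\beta>0$ and $\mu\in\mathbb R$, and all $\eta$ and $\tau$ as above,
\begin{align*}
\lim_{L\to\infty}e^{-L\beta p}Z_L(\eta,\tau)=\frac{D^-}{D^+}\exp\Big(\frac1{2\pi}\int_0^\infty\eta'\Lambda\,dk+(\tau-\tfrac12)\Lambda(0)\Big).
\end{align*}
\end{thm}

\section{Boundary entropy of quantum graphs}\label{sec:g}

\subsection{Partition functions}

We begin with a single edge. The equations \eqref{eq:bethe} take the form \eqref{eq:xi} if $2\tau$ is the number of Neumann ends and
\begin{align*}
\eta(k)=\sum_{i:\,h_i>0}\theta_{h_i}(k)-\theta(2k).
\end{align*}
The last term removes the scattering of a particle with its own mirror image. For a bounded continuous function $F$, let us introduce the Poisson averages
\begin{align*}
[F]_h=\frac2\pi\int_0^\infty\frac{hF(k)}{h^2+k^2}\,dk,\qquad[F]_0=F(0),\qquad[F]_\infty=0.
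\end{align*}
The exponent in Theorem \ref{thm:sum} is then
\begin{align*}
\tfrac12\big([\Lambda]_{h_0}+[\Lambda]_{h_1}-[\Lambda]_{\alpha/2}-\Lambda(0)\big).
\end{align*}
With Theorem \ref{thm:spec} we arrive at the $g$-function formula.

\begin{thm}\label{thm:interval}
For all $\alpha,\beta>0$, $\mu\in\mathbb R$ and $h_0,h_1\in[0,\infty]$,
\begin{align*}
\lim_{L\to\infty}e^{-L\beta p}\sum_{N\ge0}e^{\beta\mu N}\tr e^{-\beta H_N(h_0,h_1)}=g(h_0)\,g(h_1),
\end{align*}
where, with $\Lambda$ and $p$ from \eqref{eq:YY} and $D^\pm$ from \eqref{eq:D},
\begin{align}\label{eq:g}
\log g(h)=\frac12[\Lambda]_h-\frac14[\Lambda]_{\alpha/2}-\frac14\Lambda(0)+\frac12\log\frac{D^-}{D^+}.
\end{align}
\end{thm}

We now return to the graph $\Gamma$. In \eqref{eq:decomp} the multiplicity $d^{N}$ can be absorbed into the chemical potential, leaving a factor $d^{-2}$. The sectors $N\le1$ contribute only $O(L)$, which is negligible because $p>0$. This extends the result to the vertices of $\Gamma$.

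\begin{thm}\label{thm:graph}
Let $p$ and $g$ be evaluated at the chemical potential $\mu+\beta^{-1}\log d$. Then the $\tilde\delta$-interacting Bose gas on $\Gamma$ satisfies
\begin{align*}
\lim_{L\to\infty}e^{-L\beta p}\sum_{N\ge0}e^{\beta\mu N}\tr e^{-\beta H_N}=g_{v_0}g_{v_1},\qquad g_{v_i}=\frac1d\sum_{a=1}^dg\big(h^{(i)}_a\big).
\end{align*}
\end{thm}

The two vertex scattering matrices need not commute, yet the limit factorises. A vertex enters through an average over its channels, whereas for non-interacting fermions it would enter through a product. For a Kirchhoff vertex, for example,
\begin{align*}
g_v=g(\infty)\,\frac{d-1+\sqrt{1+e^{-\epsilon(0)}}}{d}.
\end{align*}

\subsection{Recovering specific results}

The last term of \eqref{eq:g} is the determinant ratio of \cite{Poz10}. Expanding the logarithms and extending $f$ evenly to $\mathbb R$ gives the convergent series
\begin{align*}
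\log\frac{D^-}{D^+}=\sum_{n\ge1}\frac1n\int_{\mathbb R^n}\theta'(k_1+k_2)\theta'(k_2-k_3)\cdots\theta'(k_n-k_1)\prod_{j=1}^n\frac{f(k_j)\,dk_j}{2\pi},
\end{align*}
where for $n=1$ the product of kernels is $\theta'(2k_1)$. This is the series proposed in \cite{DFRT04}. To first order in $e^{\beta\mu}$, half of it cancels $\frac14[\Lambda]_{\alpha/2}$, as it must since a single particle does not feel the interaction.

Theorem \ref{thm:sum} also applies to crosscaps. Let $H_N^{\rm per}$ describe the gas on a circle of length $2L$, and let $\Omega$ be the reflection $x\mapsto-x$. By \cite{Dor93} there is an orthogonal eigenbasis of Bethe functions, labelled by sets of $N$ distinct numbers $I_j\in\mathbb Z+(N+1)/2$, with
\begin{align*}
2Lk_j+\sum_l\theta(k_j-k_l)=2\pi I_j.
\end{align*}
For $x_1<\dots<x_N$ these functions are
\begin{align*}
\sum_{P\in S_N}e^{i\sum_jk_{Pj}x_j}\prod_{j<l}\Big(1-\frac{i\alpha}{k_{Pl}-k_{Pj}}\Big).
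\end{align*}
The reflection sends the function with momenta $\{k_j\}$ to the one with momenta $\{-k_j\}$. Only symmetric sets therefore contribute to a trace containing $\Omega$, each with a positive sign.

For even $N$ the positive momenta solve \eqref{eq:xi} with $\eta=0$ and $\tau=\frac12$. For odd $N$ one momentum vanishes, and the positive ones solve \eqref{eq:xi} with $\eta=\theta$ and $\tau=0$. At inverse temperature $\beta/2$ the total trace is thus
\begin{align*}
Z_L(0,\tfrac12)+e^{\beta\mu/2}Z_L(\theta,0).
\end{align*}
Equation \eqref{eq:YY} at $k=0$ reads $\epsilon(0)=-\beta\mu-[\Lambda]_\alpha$, so that $e^{(\beta\mu+[\Lambda]_\alpha-\Lambda(0))/2}=\sqrt{f(0)}$. We obtain the formula predicted in \cite{CK22}.

\begin{thm}\label{thm:klein}
For all $\alpha,\beta>0$ and $\mu\in\mathbb R$,
\begin{align*}
\lim_{L\to\infty}e^{-L\beta p}\sum_{N\ge0}e^{\beta\mu N/2}\tr\big(\Omega\,e^{-\beta H_N^{\rm per}/2}\big)=\big(1+\sqrt{f(0)}\big)\frac{D^-}{D^+}.
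\end{align*}
\end{thm}

\section{Low temperatures}\label{sec:low}

In this section we fix $\mu>0$ and let $\beta\to\infty$. Let $\varepsilon=k^2-\mu-V$ be the solution found in Section \ref{sec:YY} for $\beta=\infty$. It satisfies $\varepsilon(0)<0$ and $\varepsilon'\ge2k$, so it has a single, simple zero $k_F>0$.

We have $0\le\lambda_\beta(x)-\lambda_\infty(x)\le\beta^{-1}e^{-\beta|x|}$ and $\int e^{-\beta|\varepsilon|}dk=O(1/\beta)$. The uniform contraction property therefore gives $\epsilon=\beta\varepsilon+O(1/\beta)$ in the supremum norm; a full expansion is known \cite{Koz14}. With $\varepsilon_-=\max(-\varepsilon,0)$, the difference $\Lambda-\beta\varepsilon_-$ is bounded and tends to zero for $k\ne k_F$. Hence
\begin{align*}
[\Lambda]_h=\beta[\varepsilon_-]_h+o(1),\qquad h\in[0,\infty].
\end{align*}

Similarly, $f$ tends almost everywhere to the indicator function $f_0$ of $[0,k_F]$, under a fixed Gaussian bound. The operators $(K^\pm)^{1/2}f^{1/2}$ then converge in Hilbert-Schmidt norm. It follows that $D^\pm$ converge to the determinants $D_0^\pm$ formed with $f_0$. These are positive, since $\sup K^+f_0<1$.

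To calculate their ratio we repeat the splitting \eqref{eq:split} with $f_0$ in place of $f$. The operator $J_2$ now has rank one, $J_2u=\Theta(\cdot,k_F)u(k_F)/2\pi$. Therefore
\begin{align*}
\frac{D_0^-}{D_0^+}=\det\big(1+(1-J)^{-1}J_2\big)=1+u(k_F),\qquad u=(1-J)^{-1}\frac{\Theta(\cdot,k_F)}{2\pi}.
\end{align*}
Here $(1-K^+f_0)u'=K^+(\cdot,k_F)$. Let $r_0=(1-K^+f_0)^{-1}1$. By the symmetry of $K^+$,
\begin{align*}
u(k_F)=\int_0^\infty f_0u'\,dk=\int_0^\infty f_0r_0\,K^+(\cdot,k_F)\,dk=r_0(k_F)-1.
\end{align*}
The function $r_0$ is the dressed charge of the Lieb-Liniger model, and $\mathsf K=r_0(k_F)^2>1$ is its Luttinger parameter \cite{Hal81,KBI93}. Thus $D^-_0/D^+_0=\sqrt{\mathsf K}$, and inserting these limits into \eqref{eq:g} gives our final result.

\begin{thm}
Let $\alpha,\mu>0$ and $h\in[0,\infty]$. As $\beta\to\infty$,
\begin{align*}
g(h)=\mathsf K^{1/4}\,e^{-\beta e(h)}\big(1+o(1)\big),\qquad e(h)=\frac14[\varepsilon_-]_{\alpha/2}+\frac14\varepsilon_-(0)-\frac12[\varepsilon_-]_h.
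\end{align*}
The right-hand side in Theorem \ref{thm:klein} tends to $2\sqrt{\mathsf K}$.
\end{thm}

The boundary energy $e(h)$ depends on the details of the boundary condition. The degeneracy $\mathsf K^{1/4}$ depends on the bulk parameter $\mathsf K$ alone, in accordance with the universality proposed in \cite{AL91}. The two constants are the values that conformal field theory assigns to a reflecting end of a Luttinger liquid \cite{WA94} and to the Klein bottle \cite{TXWT19}.

\end{document}
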